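\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\def\sci#1#2{#1\times10^{#2}}

\begin{document}

\title{All-sky upper limits on continuous gravitational wave sources with substellar companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive all-sky upper limits on continuous gravitational waves from neutron stars with substellar companions, by bounding the power that orbital motion removes from a published O4a search for isolated stars. Near 266\,Hz the worst-case strain limit is $\sci{1.5}{-25}$ for a Jupiter-mass companion in a 10-day circular orbit. It stays below $\sci{2}{-25}$ up to 2.4 Jupiter masses. The dedicated search for such orbits reached $\sci{2}{-25}$ on a thousandth of the sky. Eccentric orbits and multiple companions are also covered. For heavier companions we gain sky coverage but not depth. The limits rest on a stated model of the O4a pipeline, and no data were reanalyzed.
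\end{abstract}

\maketitle

\section{Introduction}

A companion modulates the frequency of the continuous wave emitted by a neutron star. Each unknown orbital element multiplies the number of templates, so searches for binaries cover selected ranges of orbits, usually circular and with a single companion.

Dergachev and Papa \cite{falcon_binary} searched a $0.06$\,rad disk in the Orion spur for circular orbits with
\begin{equation}
\label{eq:falcon}
10\,\textrm{d}\le P\le 30\,\textrm{d},\qquad a_p\le 1\,\textrm{l-s}\left[\frac{f}{575.25\,\textrm{Hz}}\right].
\end{equation}
Here $P$ is the period and $a_p$ the projected semi-major axis. They covered signal frequencies $f$ from 100 to 700\,Hz with $|\dot f|\le10^{-11}$\,Hz/s, and their best worst-case limit is $\sci{2}{-25}$.

The all-sky binary searches of Advanced LIGO data \cite{covas24,o4a_binary,covas26} target other orbits. At these periods the widest of them \cite{covas26} starts at $a_p=2.5$\,l-s, and its best population-averaged limit is $\sci{2.63}{-25}$. The TwoSpect search \cite{twospect} included smaller orbits, with limits above $10^{-24}$. The radiometer tolerates orbital motion, but its latest all-sky results \cite{radiometer} stop at 160\,Hz and constrain an effective strain, which has to be rescaled for unfavorable orientations \cite{orientation}. We make no claim to improve on it in that range.

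The idea of reusing an isolated search for binaries is due to Singh, Papa and Dergachev \cite{singh19} and Singh and Papa \cite{singh23}. They considered long periods, for which the signal still resembles an isolated one. In the range (\ref{eq:falcon}) the signal completes many orbits during a run and could be rejected by a follow-up. However, the PowerFlux limits \cite{o4a,o3a} are set before any follow-up, from the loudest power sum in each band. They therefore constrain any signal that leaves enough power in one template.

In this paper we bound that power from below. The bounds are relative to the response to an isolated signal, so the calibration factors of the pipeline cancel. For circular orbits the bound is sharp, and the strain limit grows only as the fourth root of the modulation depth. Other bounds hold for any eccentricity and any number of companions.

Applied to the O4a results \cite{o4a}, the bounds give limits over the whole range (\ref{eq:falcon}), on a sky area about a thousand times that of \cite{falcon_binary}. For companions up to a few Jupiter masses they are also lower than the best limit of that search. Table \ref{tab:limits} gives a summary.

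\begin{table*}[htbp]
\begin{center}
\begin{tabular}{ccl@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}\hline
 & & & & \multicolumn{2}{c}{Even coverage} & Any coverage\\
$f$ (Hz) & $U$ & Orbit & $\Delta$ & circular & any $e<1$ & circular\\
\hline
\hline
108.9 & 1.5 & $1\,M_J$, 10\,d & 0.197 & 1.7 & 1.7 & 2.2\\
      &     & largest $a_p$, 30\,d & 0.360 & 1.7 & 1.9 & 2.4\\
      &     & largest $a_p$, 10\,d & 1.079 & 2.2 & 2.8 & 3.0\\
\hline
265.6 & 1.3 & $0.1\,M_J$, 10\,d & 0.048 & 1.4 & 1.4 & 1.5\\
      &     & $1\,M_J$, 10\,d & 0.481 & 1.5 & 1.8 & 2.0\\
      &     & $2\,M_J$, 10\,d & 0.962 & 1.8 & 2.3 & 2.6\\
      &     & largest $a_p$, 30\,d & 2.14 & 2.8 & 3.2 & 3.1\\
      &     & largest $a_p$, 10\,d & 6.42 & 3.7 & 5.7 & 4.7\\
\hline
575.2 & 1.6 & $1\,M_J$, 10\,d & 0.521 & 1.9 & 2.3 & 3.2\\
      &     & largest $a_p$, 30\,d & 5.02 & 4.3 & 6.1 & 5.3\\
      &     & largest $a_p$, 10\,d & 15.06 & 5.7 & 12 & 9.0\\
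\hline
\end{tabular}
\end{center}
\caption{All-sky worst-case upper limits on $h_0$ at 95\% confidence, in units of $10^{-25}$, computed from Eq.~(\ref{eq:final}) and rounded up. $U$ is the published limit for isolated stars. Masses are $m\sin i$ in Jupiter masses, and ``largest $a_p$'' is the boundary in Eq.~(\ref{eq:falcon}). Each entry also holds for smaller modulation depths $\Delta$. Even coverage means that the data sample all orbital phases equally. The last column does not assume this.}
\label{tab:limits}
\end{table*}

\section{Search setup}

The O4a PowerFlux search \cite{o4a} covers 20 to 2000\,Hz with 237 days of data. Its first stage sums weighted power from short Fourier transforms (SFTs). Their length $T$ is 7200\,s below 475\,Hz and 3600\,s from 475 to 1475\,Hz. The infrastructure is nearly identical to that of the O3a search \cite{o3a}, which uses Hann windows and sub-bands of 450 bins.

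In each sub-band the search reports a strict frequentist 95\% limit $U$, based on the universal statistic \cite{universal}. The limit applies to the whole sky, except for less than 0.2\% of it near the ecliptic poles. We inherit this exclusion.

For numerical values we use Table I of \cite{o4a}, which lists limits averaged over six control sub-bands next to each hardware injection. They are $\sci{1.5}{-25}$ at 108.9\,Hz, $\sci{1.3}{-25}$ at 265.6\,Hz and $\sci{1.6}{-25}$ at 575.2\,Hz. We read them as worst-case limits, since they are meant for comparison with the injected amplitudes irrespective of polarization.

We consider sources with $|\dot f|\le10^{-11}$\,Hz/s. A line-of-sight displacement $z$ of the star adds the phase $\psi=-2\pi fz/c$ to the signal. The modulation depth in frequency bins is
\begin{equation}
\label{eq:depth}
\Delta=\frac{2\pi fTa_p}{P},
\end{equation}
with $a_p$ in seconds. For a star of 1.4 solar masses and a light companion of mass $m$, Kepler's law gives
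\begin{equation}
\Delta=0.181\,\frac{f}{100\,\textrm{Hz}}\,\frac{T}{7200\,\textrm{s}}\,\frac{m\sin i}{M_J}\left[\frac{10\,\textrm{d}}{P}\right]^{1/3}.
\end{equation}

We compare the signal with its \emph{counterpart}, the same signal with $\psi$ removed. Let $t\in[-\frac12,\frac12]$ be the time within an SFT in units of $T$. Let $\langle\cdot\rangle$ denote the average over $t$ with the Hann weight $2\cos^2\pi t$.

The best template for the counterpart selects one bin in each SFT $j$. Relative to that bin the counterpart is a phase factor $g_j(t)$. It raises the mean of the normalized power sum by $h_0^2R$, where
\begin{equation}
R=\sum_j w_j\,|\langle g_j\rangle|^2,\qquad w_j\ge0,\quad\sum_jw_j=1.
\end{equation}
The weights $w_j$ contain the noise levels, antenna patterns and gaps. We do not need to know them.

The bank also contains this template shifted by any integer number $k$ of bins. The modulated signal raises the mean of the shifted template by $h_0^2R_k$, where
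\begin{equation}
R_k=\sum_j w_j\,\bigl|\langle g_j\,e^{i\psi_j-2\pi ikt}\rangle\bigr|^2
\end{equation}
and $\psi_j$ is $\psi$ restricted to SFT $j$.

Our model of the pipeline consists of three assumptions.
\begin{enumerate}
\item The limit has the form $U^2=\max(S-q)/C$, maximized over the templates of the sub-band. Here $S$ is the power sum, $q$ is at most the lower 5\% quantile of its noise, and $C$ is the efficiency adopted by the pipeline. A signal shifts the distribution of $S$ by its mean excess.
\item The best template recovers at least half the power of the counterpart: $R\ge\frac12$.
\item The counterpart is monochromatic within each SFT: $g_j=e^{2\pi ix_jt}$, with arbitrary offsets $x_j$.
\end{enumerate}
Section \ref{sec:testing} discusses their accuracy.

For a loud isolated signal $U^2$ tends to $h_0^2R/C$. Validity of the published limit therefore requires $C\le R$. Suppose now that
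\begin{equation}
\label{eq:eta}
\max_kR_k\ge\eta R .
\end{equation}
In the template that attains the maximum, the noise exceeds $q$ with probability at least 95\%. Whenever it does, $U^2\ge\eta Rh_0^2/C\ge\eta h_0^2$. Hence
\begin{equation}
\label{eq:transfer}
h_0\le U/\sqrt{\eta}
\end{equation}
is a 95\% upper limit for the modulated signal. If the shifted templates straddle two sub-bands, the larger $U$ is used. It remains to find $\eta$.

\section{Signal loss}

The power response of the Hann window at an offset of $x$ bins is
\begin{equation}
\label{eq:K}
K(x)=\left[\frac{\sin\pi x}{\pi x(1-x^2)}\right]^2=\prod_{n\ge2}\left(1-\frac{x^2}{n^2}\right)^2,
\end{equation}
so that $R=\sum_jw_jK(x_j)$. The product shows that $K$ is log-concave for $|x|<2$, where it decreases with $|x|$ and is at most $1-x^2/4$.

For $|x|>1.9$ we have $K<\epsilon=\sci{7.2}{-4}$, the height of the first sidelobe \cite{harris}. Let $K_0$ equal $K$ for $|x|\le1.9$ and vanish elsewhere. Then $\sum_jw_jK_0(x_j)\ge(1-2\epsilon)R$. We omit the factor $1-2\epsilon$ from $\eta$ below and absorb it in Eq.~(\ref{eq:final}).

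Parseval's identity, applied to $e^{2\pi iyt}\cos^2\pi t$ and to its derivative, gives
\begin{equation}
\label{eq:parseval}
\sum_kK(y-k)=\frac32,\quad \sum_kk^2K(y-k)=\frac32y^2+\frac12 .
\end{equation}

\emph{An inequality for the Hann window.} The unknown offsets $x_j$ are removed by the following fact. For all real $x$ and $\xi$,
\begin{equation}
\label{eq:key}
K(x+\xi)+K(x-\xi)\ge2K_0(x)K_0(\xi).
\end{equation}
By symmetry it suffices to prove it for $0\le\xi\le x\le1.9$.

Suppose first that $x^2+\xi^2\le4$. For $n\ge2$ put
\begin{equation}
s_n=1-\frac{x^2+\xi^2}{n^2},\qquad r_n=\frac{x\xi}{n^2},
\end{equation}
both of which lie in $[0,1]$. By Eq.~(\ref{eq:K}),
\begin{equation}
K(x\mp\xi)=\prod_n\left(s_n^2+4r_n^2\pm4s_nr_n\right).
\end{equation}
Expand the two products and add them. Terms with an odd number of factors $4s_nr_n$ cancel, and the others are nonnegative. The sum is thus at least $2\prod_n(s_n^2+4r_n^2)$. Since $2s_n+r_n^2\le4$,
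\begin{equation}
s_n^2+4r_n^2\ge(s_n+r_n^2)^2=\Bigl(1-\frac{x^2}{n^2}\Bigr)^2\Bigl(1-\frac{\xi^2}{n^2}\Bigr)^2,
\end{equation}
and Eq.~(\ref{eq:key}) follows.

If instead $x^2+\xi^2>4$, then $\xi>0.6$ and $K(\xi)^2<0.622^2<\frac12$. Log-concavity and $K(0)=1$ give $K(x)\le K(\xi)K(x-\xi)$. Therefore $K(x-\xi)\ge K(x)/K(\xi)\ge2K(x)K(\xi)$, which completes the proof.

\emph{Any coverage.} The first two bounds hold for every distribution of weight over time. Let the orbital frequency shift be at most $D$ bins in magnitude. For one circular orbit $D=\Delta$. For several Keplerian orbits, with eccentricities $e$, we may take $D=\sum\Delta/\sqrt{1-e^2}$ after centering the frequency of the counterpart in the range swept by the signal.

For any such modulation,
\begin{equation}
\label{eq:A}
\eta=(1-1.33D)^2,\qquad D<0.75 .
\end{equation}
Indeed $|\psi_j(t)-\psi_j(0)|\le2\pi D|t|$ and $\langle|t|\rangle=\frac14-\pi^{-2}$. The modulation thus changes $|\langle g_j\rangle|$ by at most $0.935D$. The triangle inequality for the weighted sum gives $\sqrt{R_0}\ge\sqrt R-0.935D$, and $R\ge\frac12$ gives Eq.~(\ref{eq:A}). Assumption 3 is not used.

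For deeper modulation, take the orbital shift to be a constant $u_j$ within each SFT, as is appropriate for $P\gg T$. Then for any integer $N\ge1$,
\begin{equation}
\label{eq:B}
\eta=\frac{1.44}{2N+1},\qquad D\le N-\tfrac12 .
\end{equation}
To see this, put $y=x_j+u_j$ and $G=\sum_{|k|\le N}K(y-k)$. By symmetry assume $y\ge0$.

If $y\le N-\frac12$, the bins omitted from $G$ are at least $\frac32$ away from $y$. On each side they contribute at most
\begin{equation}
\sum_{\zeta=3/2,\,5/2,\dots}\left[\pi\zeta(\zeta^2-1)\right]^{-2}<0.03,
\end{equation}
so $G\ge1.44$ by Eq.~(\ref{eq:parseval}).

Otherwise $y=N-\frac12+s$ with $0<s\le x_j$. Keeping the bins $N-1$ and $N$ and using Eq.~(\ref{eq:key}),
\begin{equation}
G\ge2K(\tfrac12)K_0(s)\ge1.44\,K_0(x_j),
\end{equation}
because $K(\frac12)=(8/3\pi)^2=0.7205$.

In both cases $G\ge1.44K_0(x_j)$. Summing with the weights $w_j$ bounds $\sum_{|k|\le N}R_k$ from below, and the largest term is at least the average. This proves Eq.~(\ref{eq:B}).

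\emph{Even coverage.} Better bounds hold when all orbital phases are sampled. As in sideband searches \cite{ransom,messenger}, we expand $e^{i\psi}$ in spectral lines, with amplitudes $c_\alpha$ at distinct offsets $u_\alpha$ measured in bins. Since $\sum|c_\alpha|^2=1$, the line powers define a probability distribution for an offset $u$. We write $\mathrm{E}$ for the average over it.

Averaging $R_k$ over the epoch of the orbital motion removes the cross terms between lines. For any periods, the result is exactly
\begin{equation}
\label{eq:Rbar}
\bar R_k=\sum_jw_j\,\mathrm{E}\,\bigl|\langle g_j\,e^{2\pi i(u-k)t}\rangle\bigr|^2 .
\end{equation}
Under assumption 3 the last factor is $K(x_j+u-k)$. The remaining bounds are proved for $\bar R_k$. \emph{Even coverage} is the additional assumption that $R_k$ may be replaced by $\bar R_k$.

By Parseval's identity $u$ has zero mean, and its standard deviation is
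\begin{equation}
\sigma=fT\,v_{\rm rms}/c,
\end{equation}
where $v_{\rm rms}$ is the rms line-of-sight velocity of the star. On a Keplerian orbit the mean square speed is $(2\pi a/P)^2$ for every eccentricity, with $a$ the semi-major axis. Hence $\sigma\le\Delta$, and $\sigma=\Delta/\sqrt2$ for a circular orbit. For companions with incommensurate periods the variances add.

\emph{Circular orbits.} For one circular orbit the lines are at $u=nT/P$, with powers $J_n^2(2\pi fa_p)$. This distribution is symmetric, and so is the one for several circular orbits with incommensurate periods. For any symmetric distribution,
\begin{equation}
\label{eq:C}
\eta=\max_{k\in\mathbb{Z}}\mathrm{E}\,K_0(u-k).
\end{equation}
Indeed, replacing $u$ by $-u$ in $\bar R_{-k}$ gives
\begin{align}
\bar R_k+\bar R_{-k}&=\sum_jw_j\,\mathrm{E}\left[K(x_j+\xi)+K(x_j-\xi)\right]\nonumber\\
&\ge2\,\mathrm{E}\,K_0(\xi)\sum_jw_jK_0(x_j),
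\end{align}
with $\xi=u-k$, by Eq.~(\ref{eq:key}).

For a single orbit with $P\ge10$\,d we may take $u=\Delta\cos\theta$ with $\theta$ uniform. To bound the error, write $K(\xi)=\langle\langle\cos2\pi\xi\tau\rangle\rangle$, where $\tau=t-t'$ and both times are averaged. The two distributions of $u$ have characteristic functions $J_0(4\pi fa_p\sin(\pi\tau T/P))$ and $J_0(2\pi\Delta\tau)$. Their arguments differ by at most $\pi^3\Delta(T/P)^2|\tau|^3/3$. Since $\langle\langle|\tau|^3\rangle\rangle\le2\langle t^2\rangle<0.066$, the value of $\mathrm{E}K(u-k)$ changes by less than $\sci{5}{-5}\Delta$.

For shallow modulation we choose $k=0$:
\begin{equation}
\label{eq:C0}
\eta=\frac1\pi\int_0^\pi K_0(\Delta\cos\theta)\,d\theta .
\end{equation}
For deep modulation we choose the bin next to a turning point of the frequency, where the signal lingers. This gives
\begin{equation}
\label{eq:C1}
\eta=0.37/\sqrt{\Delta},\qquad\Delta\ge1 .
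\end{equation}

To derive Eq.~(\ref{eq:C1}), let $k=\lfloor\Delta\rfloor$ and $y=\Delta-k$. The variable $\zeta=\Delta-u$ has density at least $1/(\pi\sqrt{2\Delta\zeta})$ on $(0,2\Delta)$. Since $2\Delta\ge y+1.9$,
\begin{equation}
\mathrm{E}K_0(u-k)\ge\frac{I(y)}{\pi\sqrt{2\Delta}},\quad I(y)=\int_0^\infty\frac{K_0(y-\zeta)}{\sqrt\zeta}\,d\zeta .
\end{equation}
The convolution of a log-concave function with a unimodal one is unimodal \cite{ibragimov}. The minimum of $I$ on $[0,1]$ is therefore at an endpoint. With $\zeta=s^2$, the trapezoid rule with step $0.2$ gives $I(0)=1.67$ and $I(1)=1.72$. Finally, $1.67/(\pi\sqrt2)>0.37$.

\emph{Arbitrary orbits.} Eccentricity makes the distribution of $u$ asymmetric. The last two bounds use only its variance. The first is
\begin{equation}
\label{eq:D}
\eta=(1-0.92\sigma^2)^2,\qquad\sigma\le1 .
\end{equation}
The function $F_j(u)=\langle g_je^{2\pi iut}\rangle$ obeys $|F_j''|\le4\pi^2\langle t^2\rangle=\pi^2/3-2$. As $u$ has zero mean,
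\begin{equation}
\left(\mathrm{E}|F_j|^2\right)^{1/2}\ge|\mathrm{E}F_j|\ge|F_j(0)|-0.645\sigma^2 .
\end{equation}
The triangle inequality gives $\bar R_0^{1/2}\ge\sqrt R-0.645\sigma^2$, and $R\ge\frac12$ gives Eq.~(\ref{eq:D}). Assumption 3 is again not used.

The second bound holds for any $\sigma$ and any $M\ge4$:
\begin{equation}
\label{eq:E}
\eta=\frac{9M}{8\left(M+\sigma^2+\frac5{12}\right)^{3/2}} .
\end{equation}
The best choice is $M=\max(4,2\sigma^2+\frac56)$. For $\sigma^2\ge\frac{19}{12}$ it gives $\eta=1.5/\sqrt{12\sigma^2+5}$.

For the proof, put $L^2=M+\sigma^2+\frac13$ and $\mu_k=\max(L^2-k^2,0)$. Equation (\ref{eq:parseval}) gives
\begin{equation}
\mathrm{E}\sum_k\mu_kK(x+u-k)\ge\tfrac32(M-x^2).
\end{equation}
For $|x|\le2$ we have $M-x^2\ge M(1-x^2/4)\ge MK_0(x)$. For larger $|x|$ the left side is nonnegative and $K_0$ vanishes. Thus
\begin{equation}
\sum_k\mu_k\bar R_k\ge\tfrac32M\sum_jw_jK_0(x_j).
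\end{equation}
If $n$ of the $\mu_k$ are nonzero, then
\begin{equation}
\sum_k\mu_k=n\left(L^2+\tfrac1{12}\right)-\frac{n^3}{12}\le\tfrac43\left(L^2+\tfrac1{12}\right)^{3/2},
\end{equation}
by maximizing over real $n$. The ratio of the last two bounds is Eq.~(\ref{eq:E}).

\section{Testing}
\label{sec:testing}

We ran no simulations, so the checks in this section are analytic.

The bounds are close to the best possible within the model. Take a counterpart that is tracked perfectly, so that $x_j=0$ and $R=1$. Then $\bar R_k=\mathrm{E}K(u-k)$, and Eq.~(\ref{eq:C}) is attained up to sidelobes.

With the same counterpart, spread the weight equally over the $2N$ half-integer shifts allowed in Eq.~(\ref{eq:B}). Then every $R_k$ is at most $1.5/(2N)$. Likewise, a uniform distribution of $u$ gives $\bar R_k\le1.5/\sqrt{12\sigma^2}$, which matches Eq.~(\ref{eq:E}) for large $\sigma$. A substantial further gain would need more information than the loudest power among the shifted templates.

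Assumption 1 neglects the product of signal and noise. This term has zero mean and is present for isolated signals too. Relative to the variance of the noise, its variance at the upper limit falls as the inverse square root of the number of SFTs.

Assumption 1 also ignores that the noise level is estimated from the sub-band itself. By Eq.~(\ref{eq:parseval}) a signal raises the mean of 450 bins by $1.5h_0^2/450$, which is less than $0.007Rh_0^2$. We subtract $0.007$ from $\eta$ for this effect.

Assumption 2 holds if the weighted mean of $x_j^2$ is below $0.38$, because $K(x)\ge1-1.29x^2$. Rounding to the nearest bin contributes about $0.08$. A frequency derivative of $10^{-11}$\,Hz/s contributes about $0.18$ against a template with zero spin-down. The assumption affects only Eqs.~(\ref{eq:A}) and (\ref{eq:D}) and the small corrections to $\eta$.

Assumption 3 neglects a drift of $d$ bins during an SFT, which adds the phase $b=\pi dt^2$. Since $b$ is even in $t$, the response becomes
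\begin{equation}
\langle\langle\cos2\pi x(t-t')\,\cos[b(t)-b(t')]\rangle\rangle .
\end{equation}
This differs from $K(x)$ by at most the variance of $b$, which is $0.015d^2$. The motion of the Earth gives $d\le\sci{1.2}{-10}\,\textrm{s}^{-1}fT^2$. The circular orbits in Table \ref{tab:limits} add at most $0.4$, so $d\le2$ there and the change is at most 6\% of the peak response. The terrestrial drift is common to the signal and its counterpart, and it leaves the total power in Eq.~(\ref{eq:parseval}) unchanged.

We allow 10\% in power for the drift, the variation of the antenna pattern within an SFT and the remaining small terms. The quoted limits are therefore
\begin{equation}
\label{eq:final}
h_0\le\frac{U}{\sqrt{0.9\,\eta-0.007}} .
\end{equation}
The 10\% allowance is an estimate and has not been proved sufficient. It should be revisited between about 300 and 475\,Hz, where the drift is larger than at the frequencies we quote.

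Even coverage is a separate assumption. For periods of 10 to 30 days the run contains about 8 to 24 orbits, so we expect it to be a good approximation, but we have not checked it against the actual weights. It can fail for periods comparable to the run or commensurate with the sidereal day. Equations (\ref{eq:A}) and (\ref{eq:B}) do not rely on it.

\section{Results}

Table \ref{tab:limits} follows from Eq.~(\ref{eq:final}). Its first column of limits uses Eq.~(\ref{eq:C1}) for $\Delta>1.2$ and Eq.~(\ref{eq:C0}) otherwise. The six-point midpoint rule for the latter gives $\eta=0.998$, $0.975$, $0.921$, $0.865$, $0.844$, $0.590$ and $0.527$ at the seven smallest tabulated depths, in increasing order of $\Delta$. The second column uses the better of Eqs.~(\ref{eq:D}) and (\ref{eq:E}) with $\sigma=\Delta$. The third uses the better of Eqs.~(\ref{eq:A}) and (\ref{eq:B}).

Near 266\,Hz, with even coverage, we obtain $h_0\le\sci{1.4}{-25}$ for companions up to $0.1\,M_J$. For a Jupiter mass in a 10-day circular orbit the limit is $\sci{1.5}{-25}$. With a moment of inertia of $10^{38}$\,kg\,m$^2$, this excludes ellipticities above $\sci{2}{-7}$ at 100\,pc, within our spin-down range.

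For circular orbits the limit is below the best value of \cite{falcon_binary}, $\sci{2}{-25}$, when
\begin{equation}
m\sin i\le\left[\frac{P}{10\,\textrm{d}}\right]^{1/3}\times
\begin{cases}
4.4\,M_J & \textrm{at } 109\,\textrm{Hz},\\
2.4\,M_J & \textrm{at } 266\,\textrm{Hz},\\
1.4\,M_J & \textrm{at } 575\,\textrm{Hz}.
\end{cases}
\end{equation}
At 109\,Hz this includes every orbit in the range (\ref{eq:falcon}) with $P\ge12.3$\,d.

Near 266\,Hz the limit is also below $\sci{2}{-25}$ for every evenly covered system with $v_{\rm rms}\le90$\,m/s, whatever the number of companions and their eccentricities. Without the coverage assumption it remains at or below that value up to one Jupiter mass in a 10-day circular orbit.

For heavier companions we fall short of the depth of \cite{falcon_binary} within its disk. At the boundary of the range (\ref{eq:falcon}) with $P=10$\,d, our limits are $\sci{3.7}{-25}$ at 266\,Hz and $\sci{5.7}{-25}$ at 575\,Hz. Outside the disk they are, to our knowledge, the first limits derived for these orbits at these frequencies from Advanced LIGO data. The same conversion applies to the other O4a sub-bands and to any future search that sets its limits in the same way.

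\end{document}
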